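\documentclass[11pt]{article}
\usepackage{a4,amsfonts,amssymb,amsmath}

\def\proof{\noindent{\bf Proof:\quad}}
\def\qed{\hfill\rule{2.2mm}{2.2mm}\vspace{1ex}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\eps{\varepsilon}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\EE{\mathbb E}
\def\LL{\mathcal L}
\def\FF{\mathcal F}
\def\PP{\mathcal P}
\def\cE{\mathcal E}
\def\cN{\mathcal N}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newcommand{\mc}{\mathop{\rm mc}\nolimits}

\title{Laplace--Carleson embeddings for $p<2$:\\ when is there a criterion?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known criteria for boundedness of the Laplace transform from $L^p(0,\infty)$ to
$L^q(\CC_+,\mu)$ can be evaluated in polynomial time when $\mu$ is a finite sum of point masses.
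We show that, under the Exponential Time Hypothesis, the general problem has no solution of this
kind. For $1<p<2$, the norm cannot be estimated within a constant factor in polynomial time if
$q=2$, or if $q<2$ and $p'$ is not an even integer. If $p'$ is even and $q\le p$, we give a
necessary and sufficient condition which can be evaluated in polynomial time. For $q=2$ we also
prove, with no hypothesis, that no expression of polynomial length built from the masses by
monotone operations is comparable to the norm. The results apply to admissibility for diagonal
systems and to Rudin's $\Lambda(p)$ constants.
\end{abstract}

{\bf 2020 Subject Classification.} 44A10, 42A55, 42A45, 68Q17, 93B28.

\section{Introduction and Notation}

Let $\mu$ be a positive regular Borel measure on the right half-plane $\CC_+$, and write
$\|\mu\|_{p,q}$ for the norm of the Laplace--Carleson embedding
$$
\LL:L^p(0,\infty)\to L^q(\CC_+,\mu),\qquad \LL f(z)=\int_0^\infty e^{-zt}f(t)\,dt .
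$$
Jacob, Partington and Pott \cite{JPP}, motivated by linear control, raised the problem of
describing the measures for which this norm is finite. The model answer uses the Carleson squares
$Q_I=\{x+iy: iy\in I,\ 0<x<|I|\}$.

\begin{theorem}[\cite{JPP,Rydhe}]\label{thm:known}
Let $1<p\le2$ and $p'\le q<\infty$, or let $2<p\le q<\infty$. Then
$\|\mu\|_{p,q}^q\asymp\sup_I\mu(Q_I)/|I|^{q/p'}$.
\end{theorem}

Answers are also known for $p=2>q$ \cite{Luecking}, for $p=\infty$ and $q\ge2$ \cite{JPPRS}, and
for sectorial measures \cite{JPP}. For $1<p<2$ and general measures this leaves the range $q<p'$,
which contains $q=2$, the case of systems with a Hilbert state space. Here the arithmetic of the
support matters, and Carleson squares do not suffice. One may still hope for a subtler condition,
involving potentials, multiple energies or a well chosen family of test functions. This paper asks
whether any such condition exists.\\

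To make the question precise, let $\mu$ be a finite sum of point masses. The condition in
Theorem~\ref{thm:known} then has two features, which the other criteria mentioned share. It is
{\em efficient}: it can be evaluated, up to a constant factor, in polynomial time. It is also
{\em monotone}: it is formed from the masses by polynomially many increasing operations, such as
sums, products, powers and maxima. Let $1<p<2$, and write ETH for the Exponential Time Hypothesis
of complexity theory, recalled in Section~\ref{sec:graphs}. We prove the following.
\begin{enumerate}
\item For $q=2$ there is no efficient criterion, assuming ETH (Theorem~\ref{thm:two}).
Unconditionally, there is no monotone criterion (Theorem~\ref{thm:mono}).
\item For $1\le q<2$ and $p'$ not an even integer there is no efficient criterion, assuming ETH
(Theorem~\ref{thm:small}).
\item For $1\le q\le p$ and $p'$ an even integer there is an efficient criterion, and it is valid
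for all measures (Theorem~\ref{thm:even}).
\end{enumerate}
Thus, under ETH, the general problem has no efficient solution, and for $q\le p<2$ it has one
exactly when $p\in\{\frac43,\frac65,\frac87,\dots\}$. The negative results hold already for
measures on $1+i\ZZ$. We do not decide the cases $2<q<p'$, nor the cases $p<q<2$ with $p'$ even.
Nor do we exclude conditions that require exponentially many tests, as the definition of the
norm itself does.\\

The closest earlier work concerns $\ell^s\to\ell^r$ norms of {\em arbitrary} matrices, which are
hard to approximate for many exponents \cite{BV,BBHKSZ,BGGLT}; see \cite{HT} for a recent account.
Those proofs depend on the freedom to design the matrix. Here the kernel is fixed and only a
positive weight can be chosen. The restriction is a real one, since for the exponents in (3) the
problem for arbitrary matrices is NP-hard \cite{BV}.

Result (1) rests on an exact formula in terms of the clique number of a graph
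(Theorem~\ref{thm:clique}). Its proof adapts the symmetrisation argument of Motzkin and Straus
\cite{MS}, and we apply it just above the critical parameter in Janson's hypercontractive
inequality \cite{Janson}. The unconditional statement then follows by Razborov's method of
approximations \cite{Razborov,AB}, as extended to real operations by Pudl\'ak \cite{Pudlak}.
Result (2) uses the change of sign of binomial coefficients which lies behind the failure of the
Hardy--Littlewood majorant property \cite{HL,Boas,GR}. Amplification by tensor powers of an
operator with flat extremals is borrowed from \cite{BV}, and reductions of size about
$\exp(\sqrt m)$ from satisfiability with $m$ clauses appear in \cite{ABDFS,BBHKSZ}. Result (3) is
much easier. It combines positivity for even exponents \cite{HL} with Gagliardo's iteration
\cite{Gagliardo}. Some consequences are given in Section~\ref{sec:app}.\\

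Throughout, $1<p<2$, $1\le q<\infty$, and
$$
r=p'>2,\qquad s=q',\qquad \alpha=r/2>1 .
$$
Tori carry normalised Haar measure. In statements about algorithms, $p$ and $q$ are fixed rational
numbers, the input is a finite sum of point masses with rational masses and coordinates, and $L$ is
its length in binary. For $a>0$ and $b>1$, an {\em $(a,b)$-estimator} is an algorithm which runs in
time $O(\exp((\log L)^b))$ and finds $\|\mu\|_{p,q}$ within a factor $O(\exp((\log L)^a))$. An
efficient criterion is an $(a,b)$-estimator for all such $a$ and $b$.

\section{Preliminary reductions}

\subsection{Measures supported on a line}

By duality,
\begin{equation}\label{eq:dual}
\|\mu\|_{p,q}=\sup\left\{\Big\|\int e^{-zt}\psi(z)\,d\mu(z)\Big\|_{L^r(0,\infty)}:
\|\psi\|_{L^s(\mu)}\le1\right\},
\end{equation}
where $\psi$ is bounded and compactly supported. For a finitely supported weight
$w:\ZZ^d\to[0,\infty)$, put
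$$
K_s(w)=\sup\left\{\Big\|\sum_\gamma w(\gamma)c_\gamma z^\gamma\Big\|_{L^r(\TT^d)}:
\|c\|_{\ell^s}\le1\right\}.
$$

\begin{proposition}\label{prop:transfer}
Suppose that $w$ is supported on at most $N$ points, each of $\ell^1$ norm at most $D$, where
$D\ge1$. Let $R\ge30DN$ be an integer, and put
$$
n_\gamma=\sum_{j=1}^d\gamma_jR^{j-1},\qquad \mu_w=\sum_\gamma w(\gamma)^q\delta_{1+in_\gamma}.
$$
Then $\|\mu_w\|_{p,q}\asymp K_s(w)$, with constants depending only on $p$.
\end{proposition}

\proof
Let $P(x)=\sum w(\gamma)c_\gamma e^{2\pi i\gamma\cdot x}$. Each coefficient of $P$ has modulus at
most $\|P\|_r$. Rounding the coordinates of $x$ down to multiples of $1/R$ therefore changes $P(x)$
by at most $2\pi DNR^{-1}\|P\|_r\le\|P\|_r/4$. The rounded point is uniformly distributed on the
grid if $x$ is uniform on $(\RR/\ZZ)^d$. The same is true if $x=(t,Rt,\dots,R^{d-1}t)$ with $t$
uniform on $[0,1]$, because the digits of $t$ in base $R$ are independent. So the $L^r(0,1)$ norm
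of $\sum w(\gamma)c_\gamma e^{2\pi in_\gamma t}$ lies between $\frac12\|P\|_r$ and
$\frac32\|P\|_r$.

The $n_\gamma$ are distinct, since $R>2D$. By (\ref{eq:dual}), $\|\mu_w\|_{p,q}$ is the supremum
over $\|c\|_s\le1$ of the $L^r(0,\infty)$ norm of
$e^{-t}\sum w(\gamma)c_\gamma e^{-in_\gamma t}$. The sum has period $2\pi$, and the result follows.
\qed

Each $n_\gamma$ has $O(d\log R)$ digits, and the masses may be replaced by rationals within a
factor $2$. We do this without further comment.

We also use a standard consequence of Minkowski's inequality \cite[Lemma~2]{Beckner}. If
$1\le\sigma\le r$, then for linear operators $T_1,T_2$ from $L^\sigma$ spaces to $L^r$ spaces,
\begin{equation}\label{eq:tensor}
\|T_1\otimes T_2\|_{L^\sigma\to L^r}\le\|T_1\|_{L^\sigma\to L^r}\|T_2\|_{L^\sigma\to L^r}.
\end{equation}

\subsection{Two problems on graphs}\label{sec:graphs}

ETH implies that satisfiability of 3-CNF formulas with $m$ clauses cannot be decided in time
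$\exp(o(m))$ \cite{IPZ}. We use only that it cannot be decided in time $O(\exp(m^\theta))$ for any
$\theta<1$.

For a graph $H$, let $\omega(H)$ be the largest size of a clique, and $\mc(H)$ the largest number of
edges joining a set of vertices to its complement. The next statement is Dinur's PCP theorem with
nearly linear size \cite{Dinur}, followed by standard reductions of linear size: those of
\cite{FGLSS,AFWZ} for (1), and those of \cite{PY} for (2).

\begin{theorem}\label{thm:pcp}
From a 3-CNF formula with $m$ clauses one can compute in polynomial time a graph $H$ with
$n=m^{1+o(1)}$ vertices and an integer $k$, in either of the following ways.
\begin{enumerate}
\item For a prescribed constant $A>1$: $m\le k\le n$, and $\omega(H)\ge Ak$ if the formula is
satisfiable, while $\omega(H)\le k$ if it is not.
\item For an absolute constant $\delta>0$: the degrees of $H$ are bounded by an absolute constant,
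and $\mc(H)\ge k$ if the formula is satisfiable, while $\mc(H)\le k-\delta n$ if it is not.
\end{enumerate}
\end{theorem}

\section{Embeddings into $L^2(\mu)$}

\subsection{A clique formula}

Let $g,g_1,g_2,\dots$ be independent complex Gaussian variables with $\EE|g|^2=1$, and write
$g^T=\prod_{v\in T}g_v$. For $\rho>0$ let
$$
\lambda(\rho)=\max\{\|x+\rho yg\|_r:|x|^2+|y|^2=1\}\ge1 .
$$
The empty set counts as a clique.

\begin{theorem}\label{thm:clique}
For every finite graph $H$ and every $\rho>0$,
$$
\max_{\|c\|_2=1}\Big\|\sum_{T\ \mathrm{clique\ of}\ H}\rho^{|T|}c_Tg^T\Big\|_r
=\lambda(\rho)^{\omega(H)} .
$$
If the $g_v$ are replaced by independent variables uniformly distributed on $\TT$, the left side
does not increase.
\end{theorem}

\proof
For $x\in\CC$ put $m_x(u)=\int_\TT|x+\sqrt u\,z|^r\,dz$. By Green's formula, $m_x'(u)$ is the mean
of $\alpha^2|w|^{r-2}$ over the disc $|w-x|<\sqrt u$. This function of $w$ is subharmonic, so
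$m_x'$ increases and $m_x$ is convex (compare \cite{BC}). Hence
$$
M_x(u):=\EE|x+\sqrt u\,g|^r=\EE\,m_x(u|g|^2)
$$
is convex in $u$, and $M_x\ge m_x$ by Jensen's inequality. Replacing the variables one at a time
proves the last assertion.

Choose an extremal polynomial $F$ which involves as few variables as possible. Suppose that it
involves $g_v$ and $g_{v'}$, where $v\ne v'$ are not adjacent. Then
$F=F_0+g_vF_1+g_{v'}F_2$, with $F_0,F_1,F_2$ independent of $(g_v,g_{v'})$. For $t_1,t_2\ge0$,
$$
\EE\big|F_0+\sqrt{t_1}\,g_vF_1+\sqrt{t_2}\,g_{v'}F_2\big|^r
=\EE\,M_{F_0}\big(t_1|F_1|^2+t_2|F_2|^2\big),
$$
which is convex in $(t_1,t_2)$. The condition $\|c\|_2=1$ defines a segment through $(1,1)$ with
endpoints on the two axes. One endpoint is therefore extremal, and it involves fewer variables, a
contradiction.

So the variables of $F$ form a clique, and (\ref{eq:tensor}) gives
$\|F\|_r\le\lambda(\rho)^{\omega(H)}$. A product of one-variable extremals over a largest clique
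gives equality.
\qed

A graph may have exponentially many cliques. However, for $\rho$ slightly above $\alpha^{-1/2}$, a
large clique is detected by its small subsets alone. For $\eps>0$ and an integer $t\ge1$, put
$$
\rho^2=(1+\eps)/\alpha,\qquad
w_{H,t}(\mathbf 1_T)=\rho^{|T|}\quad\hbox{for cliques $T$ with $|T|\le t$},
$$
and let $w_{H,t}$ vanish elsewhere.

\begin{lemma}\label{lem:critical}
There are constants $c_1,C_1,\eps_0>0$, depending only on $r$, such that for $0<\eps\le\eps_0$:
\begin{enumerate}
\item $K_2(w_{H,t})\le\exp(C_1\eps^2\omega(H))$ for all $t$;
\item if $H$ has a clique of size $k$, with $\eps k\ge2$ and $t\ge4\eps k$, then
$K_2(w_{H,t})\ge\frac12\exp(c_1\eps^2k)$.
\end{enumerate}
\end{lemma}

\proof
(1) By Theorem~\ref{thm:clique} it suffices to show that $\lambda(\rho)\le\exp(C_1\eps^2)$. The
function $U(w,v)=(|w|^2+\alpha v)^\alpha$ satisfies
$$
(\partial_v-\partial_w\bar\partial_w)U=\alpha^2(\alpha-1)\,v\,(|w|^2+\alpha v)^{\alpha-2}.
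$$
Integrating the derivative of $v\mapsto\EE\,U(x+\sqrt{u-v}\,g,v)$ over $(0,u)$ gives
$$
(|x|^2+\alpha u)^\alpha-M_x(u)=\alpha^2(\alpha-1)\int_0^u v\,
\EE\big[\,|x+\sqrt{u-v}\,g|^2+\alpha v\,\big]^{\alpha-2}dv .
$$
Take $u=\rho^2|y|^2$, and normalise $(x,y)$ so that $|x|^2+\alpha u=1$. If $v\ge u/2$, $|g|\le1$
and $\Re(\bar xg)\ge0$, the square bracket lies in $[\frac12,5]$. Hence $M_x(u)\le1-cu^2$ with
$c=c(r)>0$. Also $|x|^2+|y|^2\ge1-\eps\alpha u$. For $\eps\le\frac12$ we obtain
$$
\frac{\|x+\rho yg\|_r^r}{(|x|^2+|y|^2)^\alpha}\le\exp(2\alpha^2\eps u-cu^2)
\le\exp(\alpha^4\eps^2/c).
$$

(2) For small $y>0$ we have $\|1+\rho yz\|^2_{L^r(\TT)}=1+(1+\eps)y^2+O(y^4)$. Taking
$y^2=c_0\eps$ with a small constant $c_0\le1$ gives
$\|1+\rho yz\|_r\ge e^{c_1\eps^2}(1+y^2)^{1/2}$. Let $Y$ be the clique, and put
$$
F=(1+y^2)^{-k/2}\prod_{v\in Y}(1+\rho yz_v)=\sum_{T\subset Y}\rho^{|T|}c_Tz^T .
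$$
Then $\|c\|_2=1$, $\|F\|_r\ge\exp(c_1\eps^2k)$, and
$$
\sum_{|T|>t}|c_T|^2\le2^{-t}\sum_T2^{|T|}|c_T|^2\le2^{-t}e^{\eps k}\le e^{-3\eps k/2}.
$$
By (1), the terms of $F$ with $|T|>t$ have total $L^r$ norm at most
$\exp(C_1\eps^2k-3\eps k/4)$, which is at most $\frac12$ if $C_1\eps\le\frac14$. Removing them
proves (2).
\qed

Fix an integer $A>(C_1+1)/c_1$ with $A\ge2$. If $\eps k\ge2$ and $t=\lceil4\eps Ak\rceil$, then
\begin{equation}\label{eq:gap}
\begin{aligned}
\omega(H)\le k&\ \Longrightarrow\ K_2(w_{H,t})\le e^{C_1\eps^2k},\\
\omega(H)\ge Ak&\ \Longrightarrow\ K_2(w_{H,t})\ge\tfrac12e^{(C_1+1)\eps^2k}.
\end{aligned}
\end{equation}

\subsection{Efficient criteria}

\begin{theorem}\label{thm:two}
Assume ETH. Let $1<p<2$, $a>0$, $b>1$ and $a+b<2$. Then $\|\mu\|_{p,2}$ has no $(a,b)$-estimator,
even for sums of unit masses at distinct points of $1+i\ZZ$.
\end{theorem}

\proof
Choose a rational $\theta$ with $1/(2-a)<\theta<1/b$. Given a formula with $m$ clauses, $m$ large,
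take $H$ and $k$ from Theorem~\ref{thm:pcp}(1). Let $\eps=m^{\theta-1}$ and
$t=\lceil4\eps Ak\rceil=m^{\theta+o(1)}$.

For $0\le j\le t$ let $w_j$ be the indicator function of the set of vectors $\mathbf 1_T$, where
$T$ is a clique of size $j$. Then
$$
\max_j\rho^jK_2(w_j)\le K_2(w_{H,t})\le(t+1)\max_j\rho^jK_2(w_j).
$$
The measures $\mu_{w_j}$ consist of unit masses. They can be written down in time
$\exp(m^{\theta+o(1)})$, by inspecting all sets of at most $t$ vertices. An $(a,b)$-estimator
applied to them would therefore find $\log K_2(w_{H,t})$ with error at most $m^{a\theta+o(1)}$, in
time $\exp(m^{b\theta+o(1)})$.

Since $\eps^2k\ge m^{2\theta-1}$ and $2\theta-1>a\theta$, this distinguishes the two cases of
(\ref{eq:gap}), and so decides satisfiability. As $b\theta<1$, ETH is contradicted.
\qed

\subsection{Monotone criteria}

Let $Z\subset\CC_+$ be finite. A {\em monotone criterion of length $S$} on $Z$ is a list
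$f_1,\dots,f_S$ of functions of a measure $\mu$ on $Z$, in which each $f_i$ is one of the following:
a nonnegative constant; a mass $\mu(\{z\})$; or $\phi_i(f_j,f_{j'})$, where $j,j'<i$ and
$\phi_i:[0,\infty)^2\to[0,\infty)$ is nondecreasing in each variable. Its value is $f_S$.

The constants and the operations may depend on $Z$ in any way, and need not be computable. For
example, Carleson squares cut out $O(|Z|^3)$ subsets of $Z$, so the supremum in
Theorem~\ref{thm:known} has length $O(|Z|^4)$. A $j$-fold integral of any positive kernel against
$\mu$ has length $O(|Z|^j)$.

\begin{theorem}\label{thm:mono}
Let $1<p<2$ and $B,D\ge1$. There are arbitrarily large finite sets $Z\subset1+i\ZZ$ with the
following property. If a monotone criterion on $Z$ satisfies
$$
B^{-1}f_S(\mu)\le\|\mu\|_{p,2}\le Bf_S(\mu)
$$
for all measures $\mu$ on $Z$, then $S>|Z|^D$.
\end{theorem}

\proof
Fix a small $\eps$ and then a large even integer $k=2\ell$, so that $\eps k\ge2$ and
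$t=\lceil4\eps Ak\rceil\le\ell/(2D)$. We let $n\to\infty$. Let $Z$ consist of the points which
Proposition~\ref{prop:transfer} assigns to the vectors $\mathbf 1_T$, for
$T\subset[n]=\{1,\dots,n\}$ with $|T|\le t$. Then $|Z|^D\le(n+1)^{tD}\le n^\ell$. Suppose that
$S\le n^\ell$.

For $Y\subset[n]$ with $|Y|=Ak$, let $\FF_Y$ be the family of subsets of $Y$. For a colouring
$\chi:[n]\to[k]$, let $\FF_\chi$ be the family of sets on which $\chi$ is injective. These are the
families of cliques of graphs with clique numbers $Ak$ and at most $k$, respectively. Write
$f_i(\FF)$ for the value of $f_i$ at the measure which has mass $\rho^{2|T|}$ at the point of $T$
if $T\in\FF$, and mass $0$ otherwise. If $k$ was chosen large enough, (\ref{eq:gap}) gives
\begin{equation}\label{eq:sep}
f_S(\FF_Y)>f_S(\FF_\chi)\qquad\hbox{for all $Y$ and $\chi$}.
\end{equation}
Choose $Y$ and $\chi$ uniformly at random.

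For a nonnegative function $v$ on sets, nondecreasing under inclusion, let $v(\FF)$ be its maximum
over the members of $\FF$ in its domain. We construct such functions $v_i$, defined on sets of
size at most $\ell$, so that with probability $1-o(1)$
\begin{equation}\label{eq:approx}
v_i(\FF_Y)\ge f_i(\FF_Y)\quad\hbox{and}\quad v_i(\FF_\chi)\le f_i(\FF_\chi)\qquad(1\le i\le S).
\end{equation}
Constants and masses can be represented exactly, as $t\le\ell$. If $f_i=\phi_i(f_j,f_{j'})$, start
with
$$
v(T)=\phi_i\Big(\max_{T'\subset T}v_j(T'),\ \max_{T'\subset T}v_{j'}(T')\Big),\qquad|T|\le k .
$$
Since $\FF_Y$ is closed under unions and $\FF_\chi$ under subsets, $v$ inherits both inequalities
(\ref{eq:approx}) from $v_j$ and $v_{j'}$. We modify $v$ in two stages.

Call $T$ {\em essential} if $v(T)>v(T')$ for all proper subsets $T'$. Put
$P=\lceil3k^{k+1}\log n\rceil$. Suppose that $P$ essential sets of equal size form a sunflower, that
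is, all their pairwise intersections equal one set $T_0$. Let $x$ be the least of their values, and
replace $v(T)$ by $\max(v(T),x)$ for every $T\supset T_0$. One of the $P$ sets ceases to be
essential, and only $T_0$ can become essential. The sum of the sizes of the essential sets thus
decreases, and after at most $k(n+1)^k$ steps no such sunflower remains.

A step cannot decrease $v(\FF_Y)$. It increases $v(\FF_\chi)$ only if $\chi$ is injective on $T_0$
and on none of the $P$ sets. Given an injective colouring of $T_0$, these sets are coloured
injectively independently, each with probability at least $k^{-k}$. So this event has probability
at most $(1-k^{-k})^P\le n^{-3k}$.

Now let $v_i$ be the restriction of $v$ to sets of size at most $\ell$. This cannot increase
$v(\FF_\chi)$, and it decreases $v(\FF_Y)$ only if $Y$ contains an essential set of size $h>\ell$.
By the Erd\H os--Rado lemma \cite{ER}, a family of $h$-sets without a sunflower of $P$ members has
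at most $h!P^h$ members. Summing over $i$, we see that (\ref{eq:approx}) fails with probability at
most
$$
n^\ell\Big(k(n+1)^kn^{-3k}+\sum_{h=\ell+1}^kh!P^h(Ak/n)^h\Big)=o(1).
$$

Fix $Y$ with $v_S(\FF_Y)\ge f_S(\FF_Y)$, and then $T$ with $|T|\le\ell$ and
$v_S(T)\ge f_S(\FF_Y)$. With probability at least $k^{-k}-o(1)>0$, we have $T\in\FF_\chi$ and
$v_S(\FF_\chi)\le f_S(\FF_\chi)$. For such $\chi$ we get $f_S(\FF_\chi)\ge f_S(\FF_Y)$, contrary to
(\ref{eq:sep}).
\qed

\section{Embeddings into $L^q(\mu)$ for $q<2$}

\begin{theorem}\label{thm:small}
Assume ETH. Let $1<p<2$ and $1\le q<2$, and suppose that $p'$ is not an even integer. Let $a>0$,
$b>1$ and $2a+b<2$. Then $\|\mu\|_{p,q}$ has no $(a,b)$-estimator, even for measures on $1+i\ZZ$.
\end{theorem}

The proof occupies Sections~\ref{sec:freq}--\ref{sec:amp}. We perturb a function $1+\rho\zeta$ by
many small terms. Since $s>2$, the second order part of the $L^r$ norm forces these terms to have
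nearly equal moduli, but leaves their phases free. The third order part will encode $\mc(H)$.

Fix rational numbers $\theta$, $\eta\in(0,1)$ and $\sigma$, and an integer $J\ge r$, such that
\begin{equation}\label{eq:param}
\begin{gathered}
\frac1{2-2a}<\theta<\frac1b,\qquad a\theta<\theta-\frac{1+3\eta}2,\\
2<\sigma\le\min(r,s),\qquad \eta\Big(1-\frac2\sigma\Big)J>2 .
\end{gathered}
\end{equation}
After these we choose a small rational $\rho>0$, and then a large integer $W$. The graph $H$, with
$n$ vertices and edge set $E$, is taken from Theorem~\ref{thm:pcp}(2). The symbols $O$ and $o$ refer
to $n\to\infty$ with all these constants fixed.

\subsection{The frequencies}\label{sec:freq}

Let $\phi(w)=|w|^r$. For $0\le B<1$ and integers $l\ge0$, put
$$
\kappa_l(B)=\int_\TT\zeta^l(\partial^2\bar\partial\phi)(1+B\zeta)\,d\zeta
=\alpha^2(\alpha-1)\sum_{h\ge0}\binom{\alpha-2}{h}\binom{\alpha-1}{h+l}B^{2h+l}.
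$$
Let $\tau=\lfloor\alpha\rfloor\ge1$ and $\kappa_l=\kappa_l(\rho)$. As $\alpha$ is not an integer,
$\binom{\alpha-1}{l}$ is positive for $l\le\tau$ and negative for $l=\tau+1$. So for small $\rho$
\begin{equation}\label{eq:signs}
\kappa_{\tau-1}>0,\qquad\kappa_\tau>0,\qquad\kappa_{\tau+1}<0 .
\end{equation}

We now define a set of indices $e$, each with a vector $\gamma_e\in\ZZ^d$ and an integer $\nu_e$.
Each vertex $v$ has four indices $v_1,\dots,v_4$, called {\em letters}. The vectors of the first
three are new basis vectors, and that of $v_4$ is minus their sum. We form a list of words of
length $8$. It contains
$$
\begin{array}{ll}
u_1v_1u_2v_2u_3v_3u_4v_4&\hbox{once for each edge $uv$},\\
v_1v_1v_2v_2v_3v_3v_4v_4&\hbox{$W$ times for each vertex $v$}.
\end{array}
$$
Let the $j$th word be $\ell_{j,0}\cdots\ell_{j,7}$. It has eight indices $(j,i)$, $0\le i\le7$,
called {\em links}, with
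$$
\gamma_{(j,i)}=\mathbf e_j+\sum_{h<i}\gamma_{\ell_{j,h}},
$$
where $\mathbf e_j$ is a new basis vector. Put $\nu_e=\tau$ for letters, $\nu_{(j,0)}=1$ if $j$ is
an edge word, and $\nu_e=0$ for all other links. The total number $M$ of indices is comparable
to $n$.

Let $\mathcal T$ be the set of triples $(e,f,g)=((j,i),\ell_{j,i},(j,i+1))$, with $i$ taken modulo
$8$. Each satisfies $\gamma_e+\gamma_f=\gamma_g$. The number $l(e,f,g)=\nu_e+\nu_f-\nu_g$ equals
$\tau$, except in edge words, where it is $\tau+1$ for $i=0$ and $\tau-1$ for $i=7$.

\begin{lemma}\label{lem:relations}
The $\gamma_e$ are distinct, and no sum of one, two or three of them is zero. If
$\gamma_e+\gamma_f=\gamma_g$, then $(e,f,g)$ or $(f,e,g)$ belongs to $\mathcal T$.
\end{lemma}

\proof
The relations among letters are generated by the four-term sums, so there is no nontrivial one
with at most three terms. Looking at the coordinates $\mathbf e_j$, we see that any other relation
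in question involves exactly two links, from the same word and on opposite sides.

The difference of two distinct links of a word is, up to sign, the sum of $h$ cyclically
consecutive letters, with $1\le h\le4$. The case $h=1$ gives $\mathcal T$. We claim that for
$h=2,3,4$ the sum is neither zero nor plus or minus a letter. In an edge word it has nonzero
components at both vertices. In a vertex word the multiplicities of the four letters are a
permutation of
$$
(2,0,0,0),\quad(1,1,0,0),\quad(2,1,0,0),\quad(2,2,0,0)\quad\hbox{or}\quad(2,1,1,0).
$$
None of these is congruent modulo $(1,1,1,1)$ to zero or to plus or minus a unit vector.
\qed

For unimodular $\omega=(\omega_e)$, define
$$
\cE(\omega)=\sum_{(e,f,g)\in\mathcal T}\kappa_{l(e,f,g)}\Re(\omega_e\omega_f\bar\omega_g),
\qquad\cE_{\max}=\max_\omega\cE(\omega).
$$
Note that $\cE(\omega)=O(M)$.

\begin{lemma}\label{lem:cut}
There are constants $h_0\in\RR$ and $\Delta,C_2>0$, independent of $W$ and $H$, such that
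$$
0\le\cE_{\max}-\big(8\kappa_\tau Wn+h_0|E|+\Delta\mc(H)\big)\le C_2n/W .
$$
\end{lemma}

\proof
Fix the phases of the letters, and let $X_v=\prod_{i=1}^4\omega_{v_i}$. In one word, the eight
numbers $\omega_e\omega_f\bar\omega_g$ have product $X_uX_v$ or $X_v^2$, according to the type of
the word. By choosing the links in turn, we can make them any unimodular numbers
$\zeta_0,\dots,\zeta_7$ with this product. Hence
$$
\cE_{\max}=\max_{X\in\TT^n}\Big(\sum_{uv\in E}h_-(X_uX_v)+W\sum_vh_+(X_v^2)\Big),
$$
where $h_+(x)$ and $h_-(x)$ are the maxima, subject to $\prod\zeta_i=x$, of
$$
\kappa_\tau\sum_{i=0}^7\Re\zeta_i\qquad\hbox{and}\qquad
\kappa_{\tau+1}\Re\zeta_0+\kappa_\tau\sum_{i=1}^6\Re\zeta_i+\kappa_{\tau-1}\Re\zeta_7 .
$$
We have $h_+(1)=8\kappa_\tau$. Since $|x-1|^2\le8\sum|\zeta_i-1|^2$, we also have
$h_+(x)\le8\kappa_\tau-\kappa_\tau|x-1|^2/16$. The function $h_-$ is Lipschitz. By
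(\ref{eq:signs}), the unconstrained maximum of the second sum is attained only at
$(-1,1,\dots,1)$. Thus $\Delta:=h_-(-1)-h_-(1)>0$. Put $h_0=h_-(1)$.

Taking $X_v=\pm1$ gives the lower bound. For the upper bound, replace each $X_v$ by the nearer of
$\pm1$, at distance $d_v\le|X_v^2-1|$. As the degrees are bounded, the expression being maximised
decreases by at most $\sum_v(Cd_v-W\kappa_\tau d_v^2/16)\le C_2n/W$.
\qed

We choose $W$ so that $C_2/W\le\Delta\delta/2$. An estimate of $\cE_{\max}$ with error $o(n)$ then
distinguishes the two cases of Theorem~\ref{thm:pcp}(2).

\subsection{The norm to third order}

Let $\chi_e(z,\zeta)=z^{\gamma_e}\zeta^{\nu_e}$ on $\TT^d\times\TT$, and put
$$
\Psi(y,u)=\sum_{j<J}\frac{u^j}{j!}\int_\TT
\big((\partial\bar\partial)^j\phi\big)(1+\sqrt y\,\zeta)\,d\zeta=1+\alpha^2(y+u)+\cdots .
$$
This is a polynomial in $u$ whose coefficients are power series in $y$, convergent for $|y|<1$.

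\begin{lemma}\label{lem:expand}
Let $0\le B\le\frac14$, $G=\sum x_e\chi_e$ and $u=\|x\|_2^2\le1$. Then $\|G\|_r=O(\sqrt u)$, and
\begin{multline*}
\|1+B\zeta+G\|_r^r=\Psi(B^2,u)
+2\sum_{(e,f,g)\in\mathcal T}\kappa_{l(e,f,g)}(B)\Re(x_ex_f\bar x_g)\\
+O\big(\sqrt u\,\|x\|_3^3+u^J\big).
\end{multline*}
\end{lemma}

\proof
Fix $\zeta$, and let $\EE$ denote integration in $z$. By Lemma~\ref{lem:relations},
$\EE G=\EE G^2=\EE G^3=0$, and
$$
\EE|G|^2=u,\qquad\EE G^2\bar G=2\sum_{\mathcal T}x_ex_f\bar x_g\,\zeta^{l(e,f,g)} .
$$
Join two indices if their vectors have a nonzero coordinate in common. This graph has bounded
degree. A joint cumulant of the $\chi_e$ and their conjugates vanishes unless the indices form a
connected set. By multilinearity and the inequality of arithmetic and geometric means, every joint
cumulant of order $h$ of $G$ and $\bar G$ is therefore $O(\|x\|_h^h)$. For $h\ge3$ we have
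$\|x\|_h^h\le\|x\|_3^3u^{(h-3)/2}\le u^{h/2}$. Writing moments as sums over partitions of products
of cumulants, and separating the pairings, we get $\EE|G|^{2J}=O(u^J)$ and
$$
\EE G^j\bar G^k=\delta_{jk}\,j!\,u^j+O(\sqrt u\,\|x\|_3^3)\qquad(4\le j+k<2J).
$$
Finally, with $X=1+B\zeta$,
$$
\phi(X+G)=\sum_{j+k<2J}\frac{(\partial^j\bar\partial^k\phi)(X)}{j!\,k!}G^j\bar G^k+O(|G|^{2J}).
$$
This is Taylor's theorem if $|G|\le\frac12$, and otherwise follows from $2J\ge r$. Integrating in
$z$ and then in $\zeta$ completes the proof.
\qed

\subsection{The extremal coefficients}

Put
$$
y_0=\rho^2,\qquad u_0=M^{-\eta},\qquad\beta=(u_0/M)^{1/2},\qquad\xi=\beta^3M=M^{-(1+3\eta)/2}.
$$
Let $\Lambda=\Psi^{\sigma/r}$, and let $\Lambda_0,\Lambda_y,\Lambda_u$ be its value and its first
derivatives at $(y_0,u_0)$. Define
$$
A_1=\tfrac2\sigma y_0\Lambda_y,\qquad A_2=\tfrac2\sigma u_0\Lambda_u,\qquad
A_0=\Lambda_0-A_1-A_2 .
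$$
For small $\rho$ and large $n$, both derivatives are close to $\sigma\alpha/2$ and $A_0$ is close
to $1$. For $c=(c',c'',(c_e))\in\CC^{M+2}$, let
$$
F_c=c'+\rho c''\zeta+\beta\sum_ec_e\chi_e,\qquad
\cN(c)=A_0|c'|^\sigma+A_1|c''|^\sigma+\frac{A_2}M\sum_e|c_e|^\sigma .
$$

\begin{proposition}\label{prop:extremal}
Let $\rho$ be sufficiently small, depending only on $r$, $\sigma$ and $J$, and put
$\vartheta=2\sigma/(r\Psi(y_0,0))$. Then
$$
\max_c\frac{\|F_c\|_r^\sigma}{\cN(c)}=1+\vartheta\beta^3\cE_{\max}+o(\xi).
$$
This holds both for the maximum over all $c\ne0$ and for the maximum over vectors with unimodular
entries.
\end{proposition}

\proof
Multiplying by a unimodular constant and rotating $\zeta$, we may assume that $c',c''\ge0$; this
changes only the phases of the $c_e$. For unimodular $c$ we have $\cN(c)=\Lambda_0$, and
Lemma~\ref{lem:expand} gives $\|F_c\|_r^r=\Psi(y_0,u_0)+2\beta^3\cE((c_e))+o(\xi)$. This proves the
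unimodular case. In particular the unrestricted maximum is at least $1-O(\xi)$.

Let $c$ attain the unrestricted maximum, with $\cN(c)=1$. Below, $C$ depends only on $r$, $\sigma$
and $J$. The normalisation and H\"older's inequality give
\begin{equation}\label{eq:apriori}
\rho c''\le C\rho^{1-2/\sigma},\qquad\beta^2\sum|c_e|^2\le Cu_0^{1-2/\sigma}.
\end{equation}
So $1-o(1)\le\|F_c\|_r\le c'+C\rho^{1-2/\sigma}+o(1)$, and $c'\ge\frac12$ if $\rho$ is small. We
rescale to make $c'=1$. Then (\ref{eq:apriori}) persists with a larger $C$, and
$\cN(c)\le2^\sigma$. Write
$$
B=\rho c'',\qquad y=B^2,\qquad u=\beta^2\sum|c_e|^2 .
$$
We have $B\le\frac14$, and $u^J=o(\xi)$ by (\ref{eq:param}).

Since $\sigma>2$, the function $\Theta(x)=\frac2\sigma(x^\sigma-1)-(x^2-1)$ satisfies
$(x-1)^2\le C\Theta(x)$ for $x\ge0$. We measure the deviation of the moduli from $1$ by
$$
d_1=y_0\Theta(c''),\qquad d_2=\beta^2\sum_e\Theta(|c_e|),\qquad d_*=d_1+d_2 .
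$$
The definition of the $A_i$ gives the identity
\begin{equation}\label{eq:tangent}
\Lambda_0+\Lambda_y(y-y_0)+\Lambda_u(u-u_0)=\cN(c)-\Lambda_yd_1-\Lambda_ud_2 .
\end{equation}
Factoring the differences of squares and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:quad}
(y-y_0)^2\le C(y+y_0)d_1,\qquad(u-u_0)^2\le C(u+u_0)d_2 .
\end{equation}
The second derivatives of $\Lambda$ are bounded by $C$ near the origin, and $y+y_0$ and $u+u_0$ are
small. Taylor's theorem therefore yields
\begin{equation}\label{eq:deficit}
\Lambda(y,u)\le\cN(c)-d_*/2 .
\end{equation}

Next write $c_e=|c_e|\omega_e$ with $|\omega_e|=1$, and let $\eps_e=\big||c_e|-1\big|$. We have
$$
\beta^2\sum\eps_e^2\le Cd_2,\qquad\beta\eps_e\le\sqrt u+\beta=o(1),\qquad
\eps_e\le\sqrt\beta+\eps_e^2/\sqrt\beta .
$$
Hence $\beta^3\sum(\eps_e+\eps_e^3)=o(\xi+d_*)$. Each index lies in boundedly many triples. So, in
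Lemma~\ref{lem:expand} with $x_e=\beta c_e$, replacing $c_e$ by $\omega_e$ in the cubic sum costs
$o(\xi+d_*)$. The remainder term is also $o(\xi+d_*)$, because $\|x\|_3^3=O(\xi+d_*)$. Replacing
$\kappa_l(B)$ by $\kappa_l$ then costs $O(\xi|B-\rho|)=O(\xi\sqrt{d_1})=o(\xi+d_*)$. Thus
$$
\|F_c\|_r^r=\Psi(y,u)+2\beta^3\cE(\omega)+o(\xi+d_*).
$$
By (\ref{eq:deficit}) and the concavity of $x\mapsto x^{\sigma/r}$,
\begin{equation}\label{eq:final}
\|F_c\|_r^\sigma\le\cN(c)-\frac{d_*}2
+\frac{2\sigma}r\Psi(y,u)^{\sigma/r-1}\beta^3\cE(\omega)+o(\xi+d_*).
\end{equation}
The left side is at least $\cN(c)-O(\xi)$, so $d_*=O(\xi)$. Now (\ref{eq:quad}) gives
$(y,u)\to(y_0,0)$, and (\ref{eq:tangent}) gives $\cN(c)\to\Psi(y_0,0)^{\sigma/r}$. Dividing
(\ref{eq:final}) by $\cN(c)$ proves the upper bound.
\qed

\subsection{Proof of Theorem~\ref{thm:small}}\label{sec:amp}

Let $\pi$ be the probability measure on the $M+2$ frequencies of $F_c$ for which
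$\cN(c)=\Lambda_0\|c\|^\sigma_{L^\sigma(\pi)}$, and let $Tc=F_c$. Let $w_1$ be $\pi^{-1/s}$ times
the amplitude $1$, $\rho$ or $\beta$ of each frequency. Put $t=\lceil m^\theta\rceil$ and
$w=w_1^{\otimes t}$, a weight on $\ZZ^{(d+1)t}$. Then
$$
K_s(w)=\|T^{\otimes t}\|_{L^s(\pi^{\otimes t})\to L^r}.
$$
Since $\sigma\le s$ and $\pi$ is a probability measure, (\ref{eq:tensor}) bounds this above by
$\|T\|^t_{L^\sigma(\pi)\to L^r}$. It is bounded below by $\|F_c\|_r^t$ for every unimodular $c$.
The two parts of Proposition~\ref{prop:extremal} therefore give
\begin{equation}\label{eq:log}
\log K_s(w)=\frac t\sigma\Big(\log\Lambda_0+\vartheta\beta^3\cE_{\max}+o(\xi)\Big).
\end{equation}

The numbers $\Lambda_0$ and $A_i$ come from explicit, geometrically convergent series. They are
needed only with relative error $m^{-2}$, and the constants $h_0,\Delta,\kappa_\tau,\vartheta$ only
to a fixed accuracy. The measure $\mu_w$ has $(M+2)^t$ atoms, and can be written down in time
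$\exp(m^{\theta+o(1)})$.

An $(a,b)$-estimator would find $\log K_s(w)$ with error at most $m^{a\theta+o(1)}$, which is
$o(t\xi)$ by (\ref{eq:param}). By (\ref{eq:log}) this determines $\cE_{\max}$ with error $o(n)$,
and by Lemma~\ref{lem:cut} it decides satisfiability. The total time is
$\exp(m^{b\theta+o(1)})$ with $b\theta<1$, contrary to ETH.
\qed

\subsection{Even exponents}

The hypothesis on $p'$ in Theorem~\ref{thm:small} cannot be dropped. Let $r=2\alpha$ be an even
integer. Define a positive kernel on $\CC_+^r$ and a potential by
\begin{gather*}
P(z_1,\dots,z_r)=\Re\frac1{z_1+\dots+z_\alpha+\bar z_{\alpha+1}+\dots+\bar z_r},\\
\PP\varphi(z)=\int P(z,z_2,\dots,z_r)\prod_{j=2}^r\varphi(z_j)\,d\mu(z_j).
\end{gather*}

\begin{theorem}\label{thm:even}
Let $p'$ be an even integer, and let $\mu\ne0$ be a positive regular Borel measure on $\CC_+$. For
$1<q\le p$ the following are equivalent:
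\begin{enumerate}
\item $\LL:L^p(0,\infty)\to L^q(\CC_+,\mu)$ is bounded.
\item There are $C<\infty$ and $\varphi>0$ with $\|\varphi\|_{L^s(\mu)}\le1$ and
$\PP\varphi\le C\varphi^{s-1}$ $\mu$-almost everywhere.
\end{enumerate}
The infimum of the constants $C$ is comparable to $\|\mu\|_{p,q}^r$. For $q=1$ we have
$\|\mu\|^r_{p,1}\asymp\int P\,d\mu^{\otimes r}$. For $1\le q\le p$ and finite sums of point masses,
$\|\mu\|_{p,q}$ can be estimated within a constant factor in polynomial time.
\end{theorem}

\proof
Let $\psi_1,\dots,\psi_r\ge0$ be bounded and compactly supported, and put
$F_j(t)=\int e^{-zt}\psi_j\,d\mu$. Then
$$
\int P\prod_j\psi_j(z_j)\,d\mu(z_j)
=\Re\int_0^\infty F_1\cdots F_\alpha\bar F_{\alpha+1}\cdots\bar F_r\,dt .
$$
From (\ref{eq:dual}), H\"older's inequality and monotone convergence we obtain
\begin{equation}\label{eq:pot}
\|\PP\varphi\|_{L^q(\mu)}\le\|\mu\|_{p,q}^r\|\varphi\|_{L^s(\mu)}^{r-1}\qquad(\varphi\ge0).
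\end{equation}
Splitting a complex function into four nonnegative parts gives, conversely,
\begin{equation}\label{eq:four}
\|\mu\|_{p,q}^r\le4^r\sup\Big\{\int\psi\,\PP\psi\,d\mu:\psi\ge0,\ \|\psi\|_{L^s(\mu)}\le1\Big\}.
\end{equation}
These two inequalities settle the case $q=1$.

(2) $\Rightarrow$ (1). Write $\psi=h\varphi$ and use $\prod h(z_j)\le\frac1r\sum h(z_j)^r$. The
symmetries of $P$ act transitively on its variables, and $s\ge r$. Hence
$$
\int\psi\,\PP\psi\,d\mu\le\int h^r\varphi\,\PP\varphi\,d\mu
\le C\int\psi^r\varphi^{s-r}d\mu\le C\|\psi\|^r_{L^s(\mu)} ,
$$
and (\ref{eq:four}) applies.

(1) $\Rightarrow$ (2). Let $C\ge\|\mu\|_{p,q}^r$. Take $\varphi_0>0$ of norm $\frac12$ in
$L^s(\mu)$, and put
$$
\varphi_{j+1}=\varphi_0+\tfrac12(\PP\varphi_j/C)^{1/(s-1)} .
$$
The sequence increases, and by (\ref{eq:pot}) it stays in the unit ball. Its limit satisfies (2)
with constant $2^{s-1}C$.

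Finally, let $\mu=\sum_{k=1}^Nm_k\delta_{\lambda_k}$. Run the iteration with a trial value of $C$
and with $\varphi_0(\lambda_k)=\frac12(Nm_k)^{-1/s}$. While $\|\varphi_j\|\le1$ we have
$\varphi_j\le2N\varphi_0$, so each coordinate can double at most $\log_2(2N)$ times. Within
$O(N\log2N)$ steps, therefore, one of two things happens. Either $\|\varphi_j\|>1$, which shows that
$C<\|\mu\|^r_{p,q}$, or $\varphi_{j+1}\le2\varphi_j$, which gives (2) with constant $4^{s-1}C$.
Rounding downwards, while keeping the iterates increasing, affects only the constants. Since
$|\log\|\mu\|_{p,q}|$ is bounded by a polynomial in $L$, it suffices to try polynomially many
powers of $2$ for $C$.
\qed

\begin{corollary}\label{cor:dichotomy}
Assume ETH, and let $1<p<2$ and $1\le q\le p$. Then $\|\mu\|_{p,q}$ can be estimated within a
constant factor in polynomial time if and only if $p'$ is an even integer.
\end{corollary}

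\section{Applications}\label{sec:app}

Consider the diagonal system $\dot x_k=-\lambda_kx_k+b_ku$, with scalar input $u$ and state space
$\ell^q$. Its infinite-time $L^p$-admissibility constant is the norm of the map
$u\mapsto(b_k\LL u(\lambda_k))_k$ from $L^p(0,\infty)$ to $\ell^q$. This equals $\|\mu\|_{p,q}$ for
$\mu=\sum|b_k|^q\delta_{\lambda_k}$; see \cite{JPP2}. All our theorems are therefore statements
about admissibility tests. In particular, on a Hilbert space the Carleson measure test for
$L^2$-admissibility has no monotone analogue for any $1<p<2$, and under ETH it has no efficient
analogue. This is so even when the generator is $-I$ plus a skew-adjoint operator with spectrum in
$i\ZZ$.\\

For $\mu=\sum w_n^q\delta_{1+in}$, formula (\ref{eq:dual}) shows that $\|\mu\|_{p,q}$ is comparable
to the best constant in
$$
\Big(\sum_n|w_n\hat f(n)|^q\Big)^{1/q}\le C\|f\|_{L^p(\TT)} .
$$
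The theorems thus apply also to coefficient multipliers from $L^p(\TT)$ to $\ell^q$. The cases
$q=2$ and $q=1$ concern two classical quantities, from \cite{Rudin} and \cite{HL} respectively.
Theorem~\ref{thm:two}, and Theorems~\ref{thm:small} and \ref{thm:even}, give the following.

\begin{corollary}
Assume ETH, and let $r>2$ be rational.
\begin{enumerate}
\item The $\Lambda(r)$ constant $\sup_{\|c\|_2=1}\|\sum_{n\in E}c_nz^n\|_{L^r(\TT)}$ of a finite set
$E\subset\ZZ$ cannot be estimated within a constant factor in polynomial time.
\item The quantity $\sup_{|c_n|\le w_n}\|\sum c_nz^n\|_{L^r(\TT)}$, for finitely supported $w$, can
be estimated within a constant factor in polynomial time if and only if $r$ is an even integer.
\end{enumerate}
\end{corollary}

\end{document}
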